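\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\E{\mathbb{E}}
\newcommand\SD{\operatorname{SD}}
\newcommand\bA{\mathbf{A}}
\newcommand\bB{\mathbf{B}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\pl{\mathbin{\|}}

\begin{document}
\title{Sum-difference exponents for three slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be coprime integers and put $N=\max(|a|,|b|)$. The sum-difference exponent $\SD(\{0,1,\infty\};a/b)$, which comes from the arithmetic approach to the Kakeya problem, is the best constant for which the entropy of $bX+aY$ is bounded by a multiple of the largest of the entropies of $X$, $Y$ and $X+Y$. Tao proved that its distance from $2$ has order $1/\log N$. We find the constant:
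$$
 \SD(\{0,1,\infty\};a/b)=2-(1+o(1))\log_N\frac{2}{\sqrt3}\qquad(N\to\infty).
$$
Thus discrete Gaussians are asymptotically extremal, as numerical experiments had suggested. We also show that the best constant in the entropy form of Bukh's inequality for sums of two dilates is $(2+o(1))\log_2N$.
\end{abstract}
\maketitle

\section{Introduction}

For $r\in\Q$ let $\pi_r(x,y)=x+ry$, and let $\pi_\infty(x,y)=y$. Given a finite set of slopes $R\subset\Q\cup\{\infty\}$ and a slope $s\notin R$, the sum-difference exponent $\SD(R;s)$ is the smallest constant for which
$$
 H(\pi_s(X,Y))\leq\SD(R;s)\max_{r\in R}H(\pi_r(X,Y)).
$$
Here $H$ is Shannon entropy, and $X,Y$ range over rational random variables with finitely many values. They need not be independent. Any two projections determine $(X,Y)$, so $\SD(R;s)\leq2$ when $|R|\geq2$. Improvements on this bound give lower bounds for the dimension of Kakeya sets, and the arithmetic Kakeya conjecture is the assertion that $\inf_R\SD(R;-1)=1$; see \cite{green-ruzsa,tao-sd}.

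A nontrivial bound first becomes possible with three slopes, which a projective transformation takes to $0,1,\infty$. Bourgain \cite{bourgain} showed that $\SD(\{0,1,\infty\};-1)\leq2-\frac1{13}$. Katz and Tao \cite{katz-tao} lowered this to $\frac{11}6$, and Lemm \cite{lemm} gave the lower bound $1.77898$.

The dependence on the output slope was explored numerically by Georgiev, G\'omez-Serrano, Tao and Wagner \cite{ggtw}, whose best examples looked like discrete Gaussians. Guided by these, Tao \cite{tao-sd} proved that there are absolute constants $c_2>c_1>0$ with
$$
 2-\frac{c_2}{\log(2+|a|+|b|)}\leq\SD(\{0,1,\infty\};a/b)\leq2-\frac{c_1}{\log(2+|a|+|b|)}
$$
for every reduced fraction $a/b\neq0,1$. This leaves open whether there is an asymptotic formula, and whether Gaussians give the right constant. We answer both questions in the affirmative.

\begin{corollary}\label{cor:sd}
Let $a/b$ be a reduced fraction and $N=\max(|a|,|b|)$. Then
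$$
 \SD(\{0,1,\infty\};a/b)=2-(1+o(1))\log_N\frac2{\sqrt3}\qquad(N\to\infty).
$$
\end{corollary}

The upper bound holds in every abelian group $G$, and it has the following meaning for sets. If $\Gamma\subset G^2$ and each of $x$, $y$, $x+y$ takes at most $n$ values on $\Gamma$, then $ax+by$ takes at most $n^{2-(1-o(1))\log_N(2/\sqrt3)}$ values there. The term $o(1)$ depends on $N$ alone.

Write
$$
 \gamma=\log\frac2{\sqrt3}=\frac12\log\frac43.
$$
This constant has a Euclidean origin. The sharp Young inequality of Beckner \cite{beckner} and Brascamp--Lieb \cite{brascamp-lieb}, with all three exponents equal to $3/2$, has the entropy form
\begin{equation}\label{eq:young}
 \tfrac23\big(\mathsf h(\xi)+\mathsf h(\zeta)+\mathsf h(\xi+\zeta)\big)-\mathsf h(\xi,\zeta)\geq\gamma n
\end{equation}
for random vectors $\xi,\zeta$ in $\R^n$, where $\mathsf h$ is differential entropy; see \cite{carlen-cordero}. Standard Gaussians with correlation $-1/2$ give equality. Corollary \ref{cor:sd} will be deduced from the next theorem.

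\begin{theorem}\label{thm:main}
For random variables $X,Y$ with finitely many values in an abelian group, put $h=\max(H(X),H(Y),H(X+Y))$. Let $0<\eps<1$, and let $N$ be large enough in terms of $\eps$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all such $X,Y$ and all integers $a,b$ with $|a|,|b|\leq N$,
$$
 H(aX+bY)\leq h+\frac{(1+\eps)\log N}{\gamma}\big(2h-H(X,Y)\big).
$$
\item There are integer-valued $X,Y$ with $h>0$ such that
$$
 H(aX+bY)\geq\Big(2-\frac{(1+\eps)\gamma}{\log N}\Big)h
$$
for all coprime $a,b$ with $\max(|a|,|b|)=N$.
\end{enumerate}
\end{theorem}

\subsection{Other entropy inequalities for sums and dilates}

Bukh \cite{bukh} proved that $|A+A|\leq K|A|$ implies $|a\cdot A+b\cdot A|\leq K^{O(\log N)}|A|$ for $|a|,|b|\leq N$ and $N\geq2$. Entropy versions, again with a constant of order $\log N$, can be found in \cite{wsv,ggmt2}. Our method gives the sharp form for identically distributed variables. Let $\beta(a,b)$ be the smallest constant such that
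$$
 H(aX+bX')-H(X)\leq\beta(a,b)\big(H(X+X')-H(X)\big)
$$
whenever $X,X'$ are independent copies of a random variable with finitely many values in an abelian group.

\begin{theorem}\label{thm:dilates}
For coprime $a,b$ with $N=\max(|a|,|b|)\to\infty$,
$$
 \beta(a,b)=(2+o(1))\log_2N.
$$
\end{theorem}

Gaussian constants are known to govern several other discrete inequalities. Tao \cite{tao-entropy} showed that $H(X+X')\geq H(X)+\frac12\log2-o(1)$ in torsion-free groups as $H(X)\to\infty$. Wang \cite{wang} recently treated summands with different laws, and Liu \cite{liu} proved Tao's conjectured extension to longer sums. These results recover the constant of one Euclidean dimension. For our upper bounds we must recover it once for each dimension, and the number of dimensions is not bounded in terms of $N$.

\subsection{Proof outline and structure of the paper}

The plan comes from the work of Shao and Sun \cite{shao-sun} on additive energies in $\{0,\ldots,n-1\}^d$. They show by a compactness argument that a sequence of counterexamples must, apart from point masses, obey the sharp Euclidean inequality. The exponent is then found by weighing the Euclidean constant against the $\log n$ available in one coordinate. In our problem each dimension should contribute at least $\gamma$ to $2h-H(X,Y)$, by \eqref{eq:young}, and at most about $\log N$ to $H(aX+bY)-h$. The ratio of these numbers is the constant in Theorem \ref{thm:main}(i).

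Shao and Sun reach the real line through tensorization and rearrangement. Neither is available here, since the group has no preferred coordinates. We instead define the dimension $\alpha$ by requiring that a sum of $k$ independent copies gain entropy $\frac\alpha2\log k$. A compactness argument replaces a sequence of counterexamples by one for which this holds in a strong sense. For such a sequence we prove the two estimates above, each multiplied by $\alpha$, from Shannon's inequalities alone.

Several tools are borrowed. We minimize a functional under the operations of adding two variables and conditioning on their sum, as Gowers, Green, Manners and Tao \cite{ggmt} do in proving Marton's conjecture. The conditional independence of row and column sums that we use is also from their work \cite{ggmt,ggmt2}. The same two operations underlie Ball's inequality for Brascamp--Lieb functionals (see \cite{bcct}) and are close to the Gaussian optimality argument of Geng and Nair \cite{geng-nair}. Inequality \eqref{eq:split} is a form of a step in Rioul's proof of the entropy power inequality \cite{rioul}. Expanding the dilation factor in digits goes back to \cite{bukh}, and exchanging summands one at a time is Lindeberg's method. The lower bound refines the Gaussian example of \cite{tao-sd}.

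Section \ref{sec:entropy} contains the entropy inequalities, together with a reduction to variables of small doubling that does not damage the constant. In Section \ref{sec:comparison} we prove the two estimates in terms of $\alpha$. The sequences to which they apply are constructed in Section \ref{sec:compactness}, and Section \ref{sec:proof} assembles the results.

\subsection*{AI assistance}
The arguments and the text of this paper were produced by Claude, an AI system made by Anthropic.

\subsection*{Notation}
Groups are abelian and $\log$ is the natural logarithm. Random variables take finitely many values unless they are said to have a density. Mutual information is written $I(X;Y)$. The entropic Ruzsa distance is
$$
 d[X;Y]=H(X'-Y')-\tfrac12H(X)-\tfrac12H(Y),
$$
where $X',Y'$ are independent copies of $X,Y$. A \textbf{triangle} in $G$ is a random variable $\bZ=(Z_1,Z_2,Z_3)$ with values in the group $\{z\in G^3:z_1+z_2+z_3=0\}$. Its \textbf{deficit} is
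$$
 \delta(\bZ)=\tfrac23\big(H(Z_1)+H(Z_2)+H(Z_3)\big)-H(\bZ).
$$
Any two coordinates determine $\bZ$, so $\delta(\bZ)\geq0$. We also put
$$
 D(\bZ)=\delta(\bZ)+\sum_{1\leq i,j\leq3}d[Z_i;Z_j].
$$

\section{Sumset inequalities and conditioning}\label{sec:entropy}

\subsection{Sumset inequalities}

Let $X,Y,Z$ be independent. The following facts are standard; see \cite{tao-entropy} and \cite[Appendix A]{ggmt}. We have $H(X\pm Y)\geq\max(H(X),H(Y))$, and hence
\begin{equation}\label{eq:basic}
 H(X)-H(Y)\leq H(X-Y)-H(Y)\leq2d[X;Y].
\end{equation}
The Ruzsa distance is symmetric and nonnegative, and
\begin{equation}\label{eq:ruzsa}
 d[X;Z]\leq d[X;Y]+d[Y;Z],\qquad d[X;-Y]\leq3d[X;Y].
\end{equation}
The Kaimanovich--Vershik inequality states that
\begin{equation}\label{eq:kv}
 H(X+Y+Z)-H(Y+Z)\leq H(X+Y)-H(Y).
\end{equation}

Since $H(X+Y)-H(Y)=I(X+Y;X)$, data processing shows that every homomorphism $\pi$ satisfies
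\begin{equation}\label{eq:hom}
 H(\pi X+\pi Y)-H(\pi Y)\leq H(X+Y)-H(Y),
 \qquad d[\pi X;\pi Y]\leq d[X;Y].
\end{equation}
The second inequality is the average of two instances of the first. Now let $X_1,\ldots,X_k$ have any joint law, and let $Y_1,\ldots,Y_k$ be independent of each other and of $(X_1,\ldots,X_k)$. Apply \eqref{eq:hom} to the sum map $G^k\to G$ and use subadditivity of entropy. The result is
\begin{equation}\label{eq:split}
 H\Big(\sum_i(X_i+Y_i)\Big)-H\Big(\sum_iY_i\Big)\leq\sum_i\big(H(X_i+Y_i)-H(Y_i)\big).
\end{equation}

\subsection{Conditioned variables}

A \textbf{conditioned variable} $A=(X\mid\Omega)$ consists of a group-valued random variable $X$ and a side variable $\Omega$. We identify two conditioned variables if their conditional laws, viewed as random measures, have the same distribution. Ordinary random variables are those with constant $\Omega$. Put $H(A)=H(X\mid\Omega)$ and $\pi A=(\pi X\mid\Omega)$. The deficit of a conditioned triangle is defined with conditional entropies.

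A copy of $A$ means a copy of the pair $(X,\Omega)$. In computations with independent copies, \emph{every entropy and mutual information is conditioned on all the side variables}, which we omit from the notation. For independent $A=(X\mid\Omega)$ and $B=(X'\mid\Omega')$ define
$$
 A\oplus B=(X+X'\mid\Omega,\Omega'),\qquad
 A\pl B=(X\mid X+X',\Omega,\Omega').
$$
These operations are always applied to independent copies. The chain rule gives
\begin{equation}\label{eq:chain}
 H(A\oplus B)+H(A\pl B)=H(A)+H(B).
\end{equation}
Put $d[A;B]=H(A\oplus(-B))-\frac12H(A)-\frac12H(B)$. Averaging over the side variables extends \eqref{eq:basic}--\eqref{eq:split} to conditioned variables.

We say that $(X\mid\Omega,\Omega')$ \textbf{refines} $(X\mid\Omega)$. Refinement does not increase entropy, and it is preserved by both operations.

Write $A^{(k)}=A\oplus\cdots\oplus A$ with $k$ terms, to be distinguished from the dilate $kA$, and let
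$$
 \sigma_k(A)=H(A^{(k)})-H(A).
$$
From \eqref{eq:kv}, \eqref{eq:ruzsa} and $\sigma_2(A)=d[A;-A]$ we get
\begin{equation}\label{eq:sigma}
 0\leq\sigma_k(A)\leq(k-1)\sigma_2(A),\qquad d[A;A]\leq2\sigma_2(A).
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$ be independent copies of $A$ and $B$, and let $S=\sum_i(A_i+B_i)$. Then
\begin{multline}\label{eq:fibre}
 \sigma_k(A)+\sigma_k(B)-\sigma_k(A\oplus B)-\sigma_k(A\pl B)\\
 =I\Big(\sum_iA_i\,;\,(A_i+B_i)_{i\leq k}\Bigm|S\Big)\geq0.
\end{multline}
For conditioned triangles $\bA,\bB$ we have
$$
 \delta(\bA\oplus\bB)+\delta(\bA\pl\bB)\leq\delta(\bA)+\delta(\bB).
$$
\end{lemma}

\begin{proof}
Let $P=\sum_iA_i$. Then
$$
 H(A^{(k)})+H(B^{(k)})=H(S)+H(P\mid S),\qquad
 H((A\pl B)^{(k)})=H\big(P\mid(A_i+B_i)_{i\leq k}\big).
$$
Together with \eqref{eq:chain}, this gives \eqref{eq:fibre}. For the second claim, let $X,X'$ be the $j$th coordinates of $\bA,\bB$. Then
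$$
 H(X)+H(X')=H(X+X')+H(X\mid X+X')\geq H(X+X')+H(X\mid\bA+\bB).
$$
Sum over $j$ with weight $2/3$ and subtract \eqref{eq:chain}.
\end{proof}

A \textbf{word} is a formal expression built from a single letter with $\oplus$ and $\pl$. Substituting an independent copy of $A$ for each occurrence of the letter in $w$ gives a conditioned variable $w(A)$. There are countably many words.

\begin{lemma}\label{lem:word}
For each word $w$ there is a constant $C_w$ such that $d[w(A);A]\leq C_w\sigma_2(A)$ for all $A$.
\end{lemma}

\begin{proof}
The one-letter word is covered by \eqref{eq:sigma}. By \eqref{eq:kv},
$$
 d[B\oplus B';A]\leq d[B;A]+\tfrac12\big(H(B\oplus B')-H(B)\big).
$$
Since $B\pl B'$ refines $B$, \eqref{eq:chain} gives
$$
 d[B\pl B';A]\leq d[B;A]+\tfrac12\big(H(B\oplus B')-H(B')\big).
$$
In both lines the last term is at most $d[B;-B']\leq3d[B;A]+3d[B';A]$. The lemma follows by induction on the length of $w$.
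\end{proof}

The next lemma lets us change the variables at a cost that does not depend on $a,b$.

\begin{lemma}\label{lem:transfer}
For jointly distributed $X,Y$, a conditioned variable $U$, and integers $a,b$,
$$
 H(aX+bY)-H(X)\leq H(aU\oplus bU)-H(U)+4d[X;U]+2d[Y;U].
$$
\end{lemma}

\begin{proof}
Take copies $U,U'$ independent of each other and of $(X,Y)$. By \eqref{eq:split} and \eqref{eq:hom},
\begin{align*}
 H(aX+bY)&\leq H\big(a(U-X)+b(U'-Y)\big)\\
 &\leq H(aU+bU')+\big(H(U-X)-H(U)\big)+\big(H(U'-Y)-H(U')\big).
\end{align*}
Now apply \eqref{eq:basic} to the two brackets and to $H(U)-H(X)$.
\end{proof}

\subsection{Triangles with small doubling}

A triangle of small deficit may be a mixture of unrelated pieces, so that $D(\bZ)$ is much larger than $\delta(\bZ)$. The usual remedy is the entropic Balog--Szemer\'edi--Gowers lemma \cite[Lemma A.2]{ggmt}, which in our notation reads
\begin{equation}\label{eq:bsg}
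 \sum_z\mathbb P(Z_3=z)\,d[(Z_1\mid Z_3=z);(Z_2\mid Z_3=z)]\leq3\delta(\bZ).
\end{equation}
We need to separate the pieces without losing a constant factor in the deficit.

\begin{lemma}\label{lem:bsg}
Let $\bZ$ be a triangle with $H(Z_i)\leq h$ for $i=1,2,3$, put $\Delta=2h-H(\bZ)$, and let $r\geq1$ be an integer. There is a random variable $\Omega$, coupled with $\bZ$, such that $I(\bZ;\Omega)\leq\Delta$ and the triangles $\bZ^\omega=(\bZ\mid\Omega=\omega)$ satisfy
$$
 \E_\omega\delta(\bZ^\omega)\leq(1+2^{-r})\Delta,\qquad
 \E_\omega D(\bZ^\omega)\leq6^{r+4}\Delta.
$$
\end{lemma}

\begin{proof}
Note that $\delta(\bZ)\leq\Delta$ and $I(Z_1;Z_3)\leq\Delta$. We begin with the following claim. If $I(\bZ;\Omega)\leq\Delta$ and $\E_\omega d[Z_i^\omega;Z_i^\omega]\leq M\Delta$ for some $i$ and some $M\geq1$, then
\begin{equation}\label{eq:spread}
 \E_\omega d[Z_j^\omega;Z_l^\omega]\leq6M\Delta\qquad(1\leq j,l\leq3).
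\end{equation}
Let $\bA$ be any triangle, let $\{i,j,k\}=\{1,2,3\}$, and let $A_i'$ be an independent copy of $A_i$. Each of the pairs $(A_k,A_i'-A_i)$ and $(A_j,A_i')$ determines $A_j+A_i'$, and together they determine $(\bA,A_i')$. Submodularity therefore yields
$$
 d[A_j;-A_i]\leq d[A_i;A_i]+H(A_k)+\tfrac12H(A_i)+\tfrac12H(A_j)-H(\bA).
$$
Take $\bA=\bZ^\omega$ and average. Since $H(\bZ\mid\Omega)\geq2h-2\Delta$, we get $\E_\omega d[Z_j^\omega;-Z_i^\omega]\leq(M+2)\Delta\leq3M\Delta$ for $j\neq i$. The bound $3M\Delta$ also holds for $j=i$, by \eqref{eq:ruzsa}. The triangle inequality now gives \eqref{eq:spread}.

By \emph{resampling through $Z_i$} we mean keeping the laws of $\bZ$ and of $(Z_i,\Omega)$, while making $\bZ$ and $\Omega$ conditionally independent given $Z_i$. After this step $I(\bZ;\Omega)=I(Z_i;\Omega)$, and the laws of the $Z_i^\omega$ are as before.

Start with $\Omega=Z_3$ and resample through $Z_1$. Then $I(\bZ;\Omega)\leq\Delta$, and \eqref{eq:bsg} and \eqref{eq:ruzsa} show that \eqref{eq:spread} holds with $M=6$. Next, as long as some $i$ satisfies $I(Z_i;\Omega)<\frac12I(\bZ;\Omega)$, resample through $Z_i$, but do so at most $r$ times. By the claim, all nine average distances are at most $6^{r+2}\Delta$ at the end. Moreover,
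$$
 \E_\omega\delta(\bZ^\omega)=\delta(\bZ)+I(\bZ;\Omega)-\frac23\sum_iI(Z_i;\Omega).
$$
If we stopped because no suitable $i$ exists, this is at most $\delta(\bZ)$. Otherwise $I(\bZ;\Omega)\leq2^{-r}\Delta$. Both bounds of the lemma follow.
\end{proof}

\section{Comparison with Gaussian variables}\label{sec:comparison}

From now on we work with sequences indexed by $\nu\to\infty$, and usually suppress the index. The group may depend on $\nu$. So may the \emph{unit of entropy}: we allow all entropies belonging to the $\nu$th term to be divided by a common positive number. This does not affect the inequalities of Section \ref{sec:entropy}, which are homogeneous. Terms $o(1)$ tend to zero with $\nu$ when the auxiliary parameters are fixed.

A sequence of conditioned variables $A$ is \textbf{stationary of dimension} $\alpha\geq0$ if
$$
 \sigma_k(w(A))=\frac\alpha2\log k+o(1)
$$
for every word $w$ and every $k\geq1$. The model is a Gaussian vector in $\R^\alpha$, but $\alpha$ need not be an integer. We show that stationary sequences share three properties with this model. The first concerns dilates.

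\begin{proposition}\label{prop:dilate}
Suppose that $\sigma_k(U)=\frac\alpha2\log k+o(1)$ for every $k$. If $a=a_\nu$ and $b=b_\nu$ are integers with $|a|,|b|\leq N=N_\nu\to\infty$, then
$$
 H(aU\oplus bU)\leq H(U)+(\alpha+o(1))\log N.
$$
\end{proposition}

\begin{proof}
By \eqref{eq:ruzsa} and \eqref{eq:hom}, changing the sign of $a$ or of $b$ changes the left side by at most $d[U;-U]=O(1)$. So assume $a,b\geq0$. Fix an integer $q\geq2$, put $M=\alpha+1$, and let $V=U^{(q^2)}$.

Let $0\leq r\leq q$. Write $V$ as a sum of $q$ independent copies of $U^{(q)}$, and add one and the same copy of $U$ to $r$ of them. For large $\nu$, \eqref{eq:split} gives
\begin{equation}\label{eq:absorb}
 H(V\oplus rU)-H(V)\leq r\big(H(U^{(q+1)})-H(U^{(q)})\big)\leq\frac\alpha2+o(1)\leq M.
\end{equation}
The sequence $V$ satisfies the same hypothesis as $U$. Using \eqref{eq:absorb} for $V$, we find
\begin{equation}\label{eq:onestep}
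 H(V\oplus qV)\leq H(V^{(q^2)}\oplus qV)\leq H(V)+\alpha\log q+M+o(1).
\end{equation}

Choose $k$ with $q^{k-1}\leq N<q^k$ and set
$$
 C=V\oplus qV\oplus\cdots\oplus q^{k-1}V.
$$
By \eqref{eq:kv} and \eqref{eq:hom}, each summand after the first raises the entropy by at most $H(V\oplus qV)-H(V)$. Also $H(V)=H(U)+\alpha\log q+o(1)$. Hence \eqref{eq:onestep} gives
$$
 H(C)\leq H(U)+k\big(\alpha\log q+M+o(1)\big).
$$
Write $a=\sum_{i<k}r_iq^i$ with $0\leq r_i<q$. By \eqref{eq:split}, \eqref{eq:hom} and \eqref{eq:absorb},
$$
 H(C\oplus aU)-H(C)\leq\sum_{i<k}\big(H(q^iV\oplus r_iq^iU)-H(q^iV)\big)\leq kM.
$$
The same holds for $b$. One more use of \eqref{eq:kv} shows that
$$
 H(aU\oplus bU)\leq H(C\oplus aU\oplus bU)\leq H(U)+k\big(\alpha\log q+3M+o(1)\big).
$$
Since $k\leq1+\log N/\log q$ and $q$ is arbitrary, the proposition follows.
\end{proof}

The second property says that two independent noisy observations of a stationary variable have little in common. Each carries information $O(1/m)$ about the variable, but they share only $O(1/m^2)$.

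\begin{lemma}\label{lem:overlap}
Let $T$ be stationary of dimension $\alpha$, with $T=-T$ as conditioned variables. Fix $m\geq1$, and let $C,C'$ be copies of $T^{(m)}$, independent of each other and of $T$. Then
$$
 \Lambda_m:=I(T+C;T+C')\leq\frac{\alpha}{2m^2}+o(1).
$$
\end{lemma}

\begin{proof}
Take an array $(T_{ij})_{0\leq i,j\leq m}$ of independent copies of $T$. Let $P$ be the sum of row $0$, $Q$ the sum of column $0$, and $S$ the sum of all entries. Then $\Lambda_m=I(P;Q)$. Apply \eqref{eq:fibre} with $k=m+1$, $A=T$ and $B=T^{(m)}$. Its four terms have the same limit, so
$$
 I(P;Q\mid S)=o(1).
$$
We now use the identity
$$
 I(P;Q)=I(P;Q\mid S)+H(S)-H(S\mid P)-H(S\mid Q)+H(S\mid P,Q).
$$
Here $H(S)=H(T^{(k^2)})$ and $H(S\mid P)=H(S\mid Q)=H(T^{(km)})$. Since $S-P-Q=\sum_{i,j\geq1}T_{ij}-T_{00}$ and $T=-T$, we also have $H(S\mid P,Q)\leq H(T^{(m^2+1)})$. Therefore
$$
 \Lambda_m\leq\frac\alpha2\log\frac{k^2(m^2+1)}{(km)^2}+o(1)\leq\frac\alpha{2m^2}+o(1).
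$$
\end{proof}

The third property is the analogue of \eqref{eq:young}. Call a conditioned triangle \textbf{symmetric} if it is unchanged, as a conditioned variable, by negation and by every permutation of its coordinates. Both operations preserve symmetry. For a symmetric triangle $\bA=(A_1,A_2,A_3\mid\Omega)$, define its marginal and its fibre by
$$
 \mathsf U(\bA)=(A_2\mid\Omega),\qquad \mathsf T(\bA)=(A_2\mid A_1,\Omega).
$$
Both are invariant under negation, the fibre refines the marginal, and
\begin{equation}\label{eq:UT}
 H(\mathsf U(\bA))=\tfrac12\big(H(\bA)+\delta(\bA)\big),\qquad
 H(\mathsf T(\bA))=\tfrac12\big(H(\bA)-\delta(\bA)\big).
\end{equation}
For the Gaussian extremizer of \eqref{eq:young}, the fibre has $3/4$ of the variance of the marginal. The proof below shows that, averaged over scales, four copies of the fibre add no more entropy than three copies of the marginal.

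\begin{proposition}\label{prop:young}
Let $\bZ$ be a sequence of symmetric triangles, stationary of dimension $2\alpha$, such that $\delta(w(\bZ))=\delta_*+o(1)$ for every word $w$. Then $U=\mathsf U(\bZ)$ satisfies $\sigma_k(U)=\frac\alpha2\log k+o(1)$ for every $k$, and
$$
 \delta_*\geq\gamma\alpha.
$$
\end{proposition}

\begin{proof}
The first assertion follows from \eqref{eq:UT}, because $U^{(k)}=\mathsf U(\bZ^{(k)})$. Let $T=\mathsf T(\bZ)$.

\smallskip
\emph{The fibre is stationary.} We claim that for every word $w$, the variable $w(T)$ refines $\mathsf T(w(\bZ))$ and
\begin{equation}\label{eq:wT}
 H(w(T))=\tfrac12\big(H(w(\bZ))-\delta_*\big)+o(1).
\end{equation}
For the one-letter word this is \eqref{eq:UT}. Suppose it holds for $w_1$ and $w_2$, and put $\bA=w_1(\bZ)$ and $\bB=w_2(\bZ)$. Directly from the definitions,
$$
 \mathsf T(\bA)\pl\mathsf T(\bB)=(A_2\mid A_1,B_1,A_2+B_2)=\mathsf T(\bA\pl\bB),
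$$
while $\mathsf T(\bA)\oplus\mathsf T(\bB)=(A_2+B_2\mid A_1,B_1)$ refines $\mathsf T(\bA\oplus\bB)$. This proves the refinement claim for $w_1\oplus w_2$ and $w_1\pl w_2$. By \eqref{eq:UT}, it also proves the upper bound in \eqref{eq:wT} for both words. By \eqref{eq:chain} and the induction hypothesis, the sum of these two upper bounds is an equality up to $o(1)$. Hence so is each of them, and the claim holds.

It follows from \eqref{eq:wT} that $T$ is stationary of dimension $\alpha$, and that
\begin{equation}\label{eq:gap}
 H(T^{(n)})=H(U^{(n)})-\delta_*+o(1)\qquad(n\geq1).
\end{equation}

\smallskip
\emph{Exchanging one summand.} For integers $x,y\geq0$ put
$$
 F(x,y)=H(T^{(x)}\oplus U^{(y)}),\qquad g(x,y)=F(x,y+1)-F(x,y),
$$
an empty sum being zero. Then $g\geq0$, and $g$ is nonincreasing in each variable by \eqref{eq:kv}. Fix $m\geq6$ and let $\Lambda_m$ be as in Lemma \ref{lem:overlap}. We show that
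\begin{equation}\label{eq:swap}
 F(x,y+1)-F(x+1,y)\geq\tfrac12g(2x,2y)-\tfrac12\Lambda_m\qquad(x\geq m).
\end{equation}
Let $B,B'$ be copies of $T^{(x)}\oplus U^{(y)}$, independent of each other and of $\bZ$, and set $P=Z_2+B$ and $Q=Z_3-B'$. The left side of \eqref{eq:swap} equals $I(P;Z_1)$. By symmetry it also equals $I(Q;Z_1)$. The chain rule gives
$$
 I(P;Z_1)+I(Q;Z_1)\geq I(P,Q;Z_1)-I(P;Q\mid Z_1).
$$
Since $P+Q=B-B'-Z_1$, symmetry shows that
$$
 I(P,Q;Z_1)\geq I(P+Q;Z_1)=g(2x,2y).
$$
On the other hand $Q=-Z_1-(Z_2+B')$, and each of $B,B'$ contains a copy of $T^{(m)}$ as an independent summand. By data processing,
$$
 I(P;Q\mid Z_1)=I(Z_2+B;Z_2+B'\mid Z_1)\leq\Lambda_m.
$$
This proves \eqref{eq:swap}.

Now let $x\geq m$ and $y\geq3$. Move from $(x,y)$ to $(x,y+1)$, and then apply \eqref{eq:swap} at $(x+i,y-i)$ for $i=0,1,2,3$. By the monotonicity of $g$,
\begin{equation}\label{eq:block}
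 F(x+4,y-3)-F(x,y)\leq g(x,y)-2g(2x+6,2y)+2\Lambda_m.
\end{equation}

\smallskip
\emph{Summing over scales.} Fix positive integers $\ell,J$. For $0\leq j\leq J$ let
$$
 m_j=2^j(m+6)-6,\qquad n_j=2^j\ell m,\qquad
 p_{j,t}=(m_j+4t,\ m_j+3n_j-3t),
$$
and put $\Sigma_j=\sum_{0\leq t<n_j}g(p_{j,t})$. Because $m_{j+1}=2m_j+6$, both $p_{j+1,2t}$ and $p_{j+1,2t+1}$ are coordinatewise at least $2p_{j,t}+(6,0)$. Adding \eqref{eq:block} over the points $p_{j,t}$ with $0\leq t<n_j$, we obtain for $j<J$
\begin{equation}\label{eq:level}
 F(m_j+4n_j,m_j)-F(m_j,m_j+3n_j)\leq\Sigma_j-\Sigma_{j+1}+2n_j\Lambda_m.
\end{equation}
As $T$ refines $U$, the left side is at least $H(T^{(4n_j)})-H(U^{(3n_j+2m_j)})$. By \eqref{eq:gap} and $m_j\leq2n_j/\ell$, this is at least
$$
 \frac\alpha2\log\frac4{3+4/\ell}-\delta_*+o(1).
$$
Also $\Sigma_J\geq0$ and $\Sigma_0\leq\ell m\,g(0,m)\leq\alpha\ell/2+o(1)$. Sum \eqref{eq:level} over $j<J$, apply Lemma \ref{lem:overlap}, and let $\nu\to\infty$. We find that
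$$
 J\Big(\frac\alpha2\log\frac4{3+4/\ell}-\delta_*\Big)\leq\frac{\alpha\ell}2+\frac{2^J\alpha\ell}{m}.
$$
Let $m\to\infty$, then $J\to\infty$, and then $\ell\to\infty$. This gives $\delta_*\geq\frac\alpha2\log\frac43=\gamma\alpha$.
\end{proof}

\section{A compactness argument}\label{sec:compactness}

We now extract a stationary sequence from an arbitrary one. In the next proposition $\Phi$ is either $\sigma_2$ or, for triangles, $\delta+\kappa\sigma_2$ with a fixed $\kappa>0$. In the first case we put $\kappa=1$.

\begin{proposition}\label{prop:select}
Let $A_\nu$ be conditioned variables with $\Phi(A_\nu)=O(1)$, and let $L_\nu\to\infty$. Along a subsequence there are words $u_\nu$ such that $B_\nu=u_\nu(A_\nu)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sequence $B_\nu$ is stationary.
\item There is $\phi\leq\lim\Phi(A_\nu)$ such that $\Phi(w(B_\nu))\to\phi$ for every word $w$.
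\item $d[B_\nu;A_\nu]=o(L_\nu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a word $w$, consider the point
$$
 v_\nu(w)=\big(\Phi(w(A_\nu)),\ \sigma_2(w(A_\nu)),\ \sigma_3(w(A_\nu)),\ldots\big)
$$
of $[0,\infty)^{\mathbb N}$, with the product topology. By Lemma \ref{lem:fibre},
\begin{equation}\label{eq:vector}
 v_\nu(w\oplus w')+v_\nu(w\pl w')\leq v_\nu(w)+v_\nu(w')
\end{equation}
in every coordinate. Together with \eqref{eq:sigma}, this shows that each coordinate of $v_\nu(w)$ is bounded in $\nu$. Pass to a subsequence along which $v_\nu(w)\to v(w)$ for every $w$. Then $v$ also satisfies \eqref{eq:vector}.

Let $\mathcal K$ be the closure of the set of all $v(w)$. By \eqref{eq:sigma}, every $x\in\mathcal K$ has $x_k\leq(k-1)x_1/\kappa$ for $k\geq2$. So the sublevel sets of $x_1$ in $\mathcal K$ are compact. Minimizing $x_1$, then $x_2$, and so on, gives a decreasing sequence of nonempty compact sets. Their intersection is the lexicographically least point $x^*$ of $\mathcal K$. Put $\phi=x_1^*$. Comparison with the one-letter word shows that $\phi\leq\lim\Phi(A_\nu)$.

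Choose words $u_j$ with $v(u_j)\to x^*$. We claim that $v(w(u_j))\to x^*$ for every word $w$. Suppose that this holds for $w_1$ and $w_2$. By \eqref{eq:vector}, the pairs
$$
 \big(v(w_1(u_j)\oplus w_2(u_j)),\ v(w_1(u_j)\pl w_2(u_j))\big)
$$
lie in a compact set, and each limit point $(y,z)\in\mathcal K^2$ satisfies $y+z\leq2x^*$. If $k$ were the first coordinate in which $y$ or $z$ differs from $x^*$, minimality would give $y_k+z_k>2x_k^*$. Hence $y=z=x^*$, and the claim follows by induction.

Enumerate the words. Choose $\nu_1<\nu_2<\cdots$ so that, for each of the first $j$ words $w$, the first $j$ coordinates of $v_{\nu_j}(w(u_j))$ are within $1/j$ of those of $v(w(u_j))$. By Lemma \ref{lem:word} we may also require
$$
 d[u_j(A_{\nu_j});A_{\nu_j}]\leq L_{\nu_j}/j.
$$
Then the variables $B=u_j(A_{\nu_j})$ satisfy (b) and (c), and $\sigma_k(w(B))\to x_k^*$ for all $w$ and all $k\geq2$.

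It remains to identify $x_k^*$. The identity $\sigma_{kl}(B)=\sigma_k(B)+\sigma_l(B^{(k)})$ gives $x_{kl}^*=x_k^*+x_l^*$, and $x_k^*$ is nondecreasing for $k\geq2$. If $2^s\leq k^t<2^{s+1}$, then $sx_2^*\leq tx_k^*\leq(s+1)x_2^*$. Letting $t\to\infty$ gives $x_k^*=x_2^*\log_2k$, which proves (a).
\end{proof}

Combining this with Section \ref{sec:comparison} gives Theorem \ref{thm:main}(i) up to a small multiple of $D(\bZ)\log N$.

\begin{proposition}\label{prop:core}
Let $\eta>0$, and let $N$ be large enough in terms of $\eta$. For every triangle $\bZ$ and all integers $a,b$ with $|a|,|b|\leq N$,
$$
 H(aZ_1+bZ_2)-H(Z_1)\leq\Big(\frac{\delta(\bZ)}\gamma+\eta D(\bZ)\Big)\log N.
$$
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples with $N\to\infty$. For each of them, the inequality still fails if $D(\bZ)$ is replaced by a slightly larger positive number. Take that number as the unit of entropy. Then $D(\bZ)\leq1$ and
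\begin{equation}\label{eq:contra}
 H(aZ_1+bZ_2)-H(Z_1)>\Big(\frac{\delta(\bZ)}\gamma+\eta\Big)\log N.
\end{equation}

Apply to $\bZ$ an independent, uniformly random sign and permutation of the coordinates, and record both as the side variable. This produces a symmetric triangle $\bA$ with $\delta(\bA)=\delta(\bZ)$. Its marginal $U_0=\mathsf U(\bA)$ is a uniformly random choice among the six variables $\pm Z_i$, with the choice recorded. By \eqref{eq:ruzsa}, $\sigma_2(U_0)\leq3$. Since $H(\bA\oplus\bA)\leq2H(U_0\oplus U_0)$ and $H(\bA)=2H(U_0)-\delta(\bA)$, we have
$$
 \sigma_2(\bA)\leq2\sigma_2(U_0)+\delta(\bA)\leq7.
$$

Apply Proposition \ref{prop:select} to $\bA$ with $\kappa=\gamma\eta/8$ and $L=\log N$. Along a subsequence we get symmetric triangles $\bB$, stationary of some dimension $2\alpha$. By (a) and (b), $\delta(w(\bB))$ tends to $\delta_*=\phi-\kappa\alpha\log2$ for every word $w$. Proposition \ref{prop:young} then gives
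$$
 \alpha\leq\frac{\delta_*}\gamma\leq\frac\phi\gamma\leq\frac{\delta(\bZ)}\gamma+\frac78\eta+o(1).
$$
Let $U=\mathsf U(\bB)$. By \eqref{eq:hom} and (c),
$$
 d[Z_i;U]\leq6d[U_0;U]\leq6d[\bA;\bB]=o(\log N).
$$
The first assertion of Proposition \ref{prop:young} allows us to apply Proposition \ref{prop:dilate} to $U$. Together with Lemma \ref{lem:transfer}, it shows that
$$
 H(aZ_1+bZ_2)-H(Z_1)\leq(\alpha+o(1))\log N.
$$
This contradicts \eqref{eq:contra}.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}\textup{(i)}}

Let $\bZ=(X,Y,-X-Y)$ and $\Delta=2h-H(X,Y)\geq0$. Choose $r$ with $2^{-r}\leq\eps/3$, and put $\eta=6^{-r-4}\eps/(3\gamma)$. Let $\Omega$ be given by Lemma \ref{lem:bsg}. For $N$ large in terms of $\eps$, Proposition \ref{prop:core} applies to each $\bZ^\omega$. Averaging over $\omega$, we obtain
\begin{align*}
 H(aX+bY)&\leq I(\bZ;\Omega)+H(aX+bY\mid\Omega)\\
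 &\leq\Delta+H(X\mid\Omega)+\Big(\frac{1+2^{-r}}\gamma+6^{r+4}\eta\Big)\Delta\log N\\
 &\leq h+\Delta+\frac{1+2\eps/3}{\gamma}\,\Delta\log N.
\end{align*}
Once $\log N\geq3\gamma/\eps$, the last expression is at most $h+(1+\eps)\gamma^{-1}\Delta\log N$. \qed

\subsection{Proof of Theorem \ref{thm:main}\textup{(ii)}}\label{sec:lower}

We describe the construction with a correlation parameter $\rho\in\{-1/2,0\}$, since the second value is needed for Theorem \ref{thm:dilates}. Let $(\xi,\zeta)$ be a centred Gaussian vector with unit variances and correlation $\rho$, conditioned to lie in $[-K,K]^2$. As $K\to\infty$, its covariance matrix and differential entropy converge to those of the unconditioned vector. Put
$$
 L=\frac N{4K},\qquad X=\lfloor L\xi\rfloor,\qquad Y=\lfloor L\zeta\rfloor,\qquad
 h_0=\log L+\tfrac12\log(2\pi e).
$$

An integer-valued variable of variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$, as one sees by adding an independent uniform variable on $[0,1]$. Rounding changes the standard deviations of $L\xi$, $L\zeta$ and $L(\xi+\zeta)$ by $O(1)$. Also $H(X,Y)\geq\mathsf h(L\xi,L\zeta)$, because a density on a unit square has nonpositive differential entropy. Given $\theta>0$, we can therefore fix $K$ so that, for all large $N$,
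\begin{equation}\label{eq:gauss}
\begin{gathered}
 H(X),H(Y)\leq h_0+\theta,\qquad
 H(X+Y)\leq h_0+\tfrac12\log(2+2\rho)+\theta,\\
 H(X,Y)\geq2h_0+\tfrac12\log(1-\rho^2)-\theta.
\end{gathered}
\end{equation}

Let $a,b$ be coprime with $\max(|a|,|b|)=N$. If $ax+by=ax'+by'$, then $(x-x',y-y')$ is an integer multiple of $(b,-a)$. Two values of $X$, or of $Y$, differ by less than $N$. So $aX+bY$ determines $(X,Y)$, and $H(aX+bY)=H(X,Y)$.

Now take $\rho=-1/2$. Then $0<h\leq h_0+\theta$ and
$$
 \frac{H(aX+bY)}h\geq\frac{2h_0-\gamma-\theta}{h_0+\theta}=2-\frac{\gamma+3\theta}{h_0+\theta}.
$$
Since $h_0=\log N+O_\theta(1)$, the choice $\theta=\eps\gamma/4$ proves the claim. \qed

\subsection{Proof of Corollary \ref{cor:sd}}

For rational variables $H(X+(a/b)Y)=H(bX+aY)$, and Theorem \ref{thm:main} is symmetric in $a,b$. The lower bound is thus Theorem \ref{thm:main}(ii).

For the upper bound, put $\Delta=2h-H(X,Y)$ and $\lambda=(1+\eps)\gamma^{-1}\log N$. Theorem \ref{thm:main}(i) and the trivial bound give
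$$
 H(bX+aY)\leq h+\lambda\Delta,\qquad H(bX+aY)\leq2h-\Delta.
$$
Add $\lambda$ times the second inequality to the first. Then
$$
 H(bX+aY)\leq\Big(2-\frac1{1+\lambda}\Big)h.
$$
As $\eps$ is arbitrary, the corollary follows. To get the statement about sets in the introduction, choose one point of $\Gamma$ for each value of $ax+by$, and let $(X,Y)$ be uniform on the chosen points. \qed

\subsection{Proof of Theorem \ref{thm:dilates}}

If the upper bound fails, then for some $\eps>0$ there is a sequence of examples with $N\to\infty$ and
$$
 H(aX+bX')-H(X)>(2+\eps)\sigma_2(X)\log_2N.
$$
Choosing the unit of entropy as in Proposition \ref{prop:core}, we may assume that $\sigma_2(X)\leq1$ and that the left side exceeds $(2+\eps)\log_2N$. Apply Proposition \ref{prop:select} with $\Phi=\sigma_2$ and $L=\log N$. It gives a stationary sequence $U$ with $d[U;X]=o(\log N)$, whose dimension $\alpha$ satisfies $\frac\alpha2\log2\leq1$. By Lemma \ref{lem:transfer} and Proposition \ref{prop:dilate},
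$$
 H(aX+bX')-H(X)\leq(\alpha+o(1))\log N\leq(2+o(1))\log_2N,
$$
which is a contradiction.

For the lower bound, take $\rho=0$ in Section \ref{sec:lower}. Then $X,Y$ are independent and identically distributed, and $H(X)\geq h_0-\theta$ by \eqref{eq:gauss}. Hence
$$
 H(aX+bY)-H(X)=H(X)\geq\log N-O_\theta(1),\qquad
 H(X+Y)-H(X)\leq\tfrac12\log2+2\theta.
$$
Let $N\to\infty$ and then $\theta\to0$. \qed

\begin{thebibliography}{99}

\bibitem{beckner} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{bcct} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{bourgain} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

\bibitem{brascamp-lieb} H. J. Brascamp and E. H. Lieb, \emph{Best constants in Young's inequality, its converse, and its generalization to more than three functions}, Adv. Math. \textbf{20} (1976), 151--173.

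\bibitem{bukh} B. Bukh, \emph{Sums of dilates}, Combin. Probab. Comput. \textbf{17} (2008), 627--639.

\bibitem{carlen-cordero} E. A. Carlen and D. Cordero-Erausquin, \emph{Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. \textbf{19} (2009), 373--405.

\bibitem{geng-nair} Y. Geng and C. Nair, \emph{The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages}, IEEE Trans. Inform. Theory \textbf{60} (2014), 2087--2104.

\bibitem{ggtw} B. Georgiev, J. G\'omez-Serrano, T. Tao and A. Z. Wagner, \emph{Mathematical exploration and discovery at scale}, arXiv:2511.02864.

\bibitem{ggmt} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{On a conjecture of Marton}, Ann. of Math. (2) \textbf{201} (2025), 515--549.

\bibitem{ggmt2} W. T. Gowers, B. Green, F. Manners and T. Tao, \emph{Marton's conjecture in abelian groups with bounded torsion}, arXiv:2404.02244.

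\bibitem{green-ruzsa} B. Green and I. Z. Ruzsa, \emph{On the arithmetic Kakeya conjecture of Katz and Tao}, Period. Math. Hungar. \textbf{78} (2019), 135--151.

\bibitem{katz-tao} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{lemm} M. Lemm, \emph{New counterexamples for sums-differences}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3863--3868.

\bibitem{liu} Z. Liu, \emph{Shannon's problem on the monotonicity of entropy and a conjecture of Tao}, arXiv:2609.00399.

\bibitem{rioul} O. Rioul, \emph{Information theoretic proofs of entropy power inequalities}, IEEE Trans. Inform. Theory \textbf{57} (2011), 33--55.

\bibitem{shao-sun} X. Shao and Y.-C. Sun, \emph{Higher additive energies on discrete cubes}, arXiv:2610.07490.

\bibitem{tao-entropy} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), 603--639.

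\bibitem{tao-sd} T. Tao, \emph{Sum-difference exponents for boundedly many slopes, and rational complexity}, arXiv:2511.15135.

\bibitem{wang} H. Wang, \emph{Sharp high-entropy bounds for sums of independent discrete random variables}, arXiv:2609.21459.

\bibitem{wsv} Y. Wu, S. Shamai and S. Verd\'u, \emph{Information dimension and the degrees of freedom of the interference channel}, IEEE Trans. Inform. Theory \textbf{61} (2015), 256--279.

\end{thebibliography}

\end{document}
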